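\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{defn}{Definition}
\newtheorem{assp}{Assumption}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\R{\mathbf{R}}
\def\one{\mathbf{1}}
\def\d{\mathrm{d}}

\title[Stability of solutions]{The Stability of Solutions to Empirical Moment Conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We bound the finite-sample distribution of the solutions to $m$ just-identified empirical moment conditions. This is the distribution that the empirical saddlepoint (ESP) approximation estimates. We show that a bound on the number of solutions can replace the usual conditions on the complexity of the moment function. Suppose that the sample equations have at most $N$ solutions on average, and that the sample moments have a bounded density or are slightly perturbed. Then, with $T$ observations, the population moments at every nondegenerate solution are of order $\sqrt{(m+\log N)/T}$. Any other bounded statistic evaluated at a solution concentrates at the same rate. The bounds involve no modulus of continuity, entropy, compactness or identification condition, and they hold in cases where uniform convergence fails. We deduce asymptotic normality without stochastic equicontinuity, and a root-$T$ rate for the population subgradient in nonsmooth convex estimation in every dimension.
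\end{abstract}

\maketitle

\section{Introduction}

Let $(X_t)_{t=1}^T$ be i.i.d.\ data, let $\psi(x,\theta)\in\R^m$ be a moment function with $\theta\in\Theta\subset\R^m$, and put $g(\theta):=\E\psi(X_1,\theta)$. The method of moments (MM) estimates a zero of $g$ by a solution to
\begin{equation}\label{MM}
\frac1T\sum_{t=1}^T\psi(X_t,\theta)=0 .
\end{equation}
Holcblat and Sowell (2019) start from the evidence that such solutions can be unreliable in finite samples. They estimate the distribution of the solutions with the ESP approximation of Ronchetti and Welsh (1994), and take its maximizer as an estimator. Their theorems are asymptotic. They assume a compact parameter space, a nonsingular Jacobian and integrable bounds on three derivatives. The question behind their proposal is more basic. What governs the finite-sample distribution of the solutions to \eqref{MM}, and when can a solution be trusted?

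For a scalar increasing moment function, the answer is classical. The solution exceeds $\theta$ exactly when the sample moment at $\theta$ is negative. Only the distribution of $\psi(X_1,\theta)$ at each \emph{fixed} $\theta$ matters, and this is the basis of the saddlepoint approximation of Daniels (1983). For $m\geq2$ there is no such identity. The general theory instead controls the sample moments \emph{uniformly} in $\theta$, which requires smoothness or entropy conditions.

We show that uniform control is not needed. Let $N$ bound the expected number of solutions of the sample equations, and let $\sigma^2$ bound the variance of $\psi(X_1,\theta)$ in each direction. Under a density condition and for $T$ above an explicit threshold, with probability $1-\delta$ every nondegenerate solution $\hat\theta$ satisfies
\[
|g(\hat\theta)|\lesssim\sigma\sqrt{\frac{m+\log N+\log(1/\delta)}{T}} .
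\]
This is the guarantee of a sample mean, plus the price of choosing among $N$ candidates. We have $N=1$ for all convex M-estimators, all monotone moment conditions, and all multi-step estimators built from them. The density condition can always be enforced by adding a small Gaussian vector to \eqref{MM}. Without it, the MM estimator can fail with probability one, even for a strictly convex loss in dimension two.

The same argument shows that a solution does not overfit any other statistic. It also shows that the exponential tilting (ET) term of the saddlepoint approximation is, up to a polynomial factor, a finite-sample upper bound for the distribution of the solutions. Our results concern the solutions themselves. We do not analyze the maximizer of the ESP approximation.

\section{Finite-sample analysis}

We first introduce the notation and explain the idea of the proofs. We then state three bounds. The assumptions are collected in Appendix~\ref{ApA}, and the proofs are in Appendix~\ref{ApB}.

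\subsection{The distribution of solutions}
Put $\psi_t(\theta):=\psi(X_t,\theta)$. For $A\subset\{1,\dots,T\}$, put $S_A(\theta):=\sum_{t\in A}\psi_t(\theta)$, and write $S$ for the full sum. We consider the solutions to
\begin{equation}\label{Eq}
S(\theta)=Y
\end{equation}
in two cases, each described by a number $\rho\in(0,1]$.
\begin{itemize}
\item In the \emph{unperturbed case}, $Y=0$, so \eqref{Eq} is the MM equation. A sum of $\lfloor T/4\rfloor$ terms $\psi_t(\theta)$ is assumed to have a density bounded by $(\rho\sigma\sqrt T)^{-m}$.
\item In the \emph{perturbed case}, $Y\sim\mathcal N(0,\rho^2\sigma^2T I_m)$ is independent of the data. No density is assumed.
\end{itemize}
A solution is \emph{nondegenerate} if the Jacobian $\nabla S$ is invertible there. In the perturbed case, Sard's theorem shows that all solutions are almost surely nondegenerate. For $\delta\in(0,1)$, define
\[
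\Lambda:=m\log(e/\rho)+\log N+\log(1/\delta).
\]
Throughout, $|\cdot|$ is the Euclidean norm, $\omega_m$ is the volume of the unit ball of $\R^m$, and $C,C_0,C_1,\dots$ are absolute constants.

The idea of the proofs is as follows. Informally, the solutions to \eqref{MM} have intensity
\[
p_{S(\theta)}(0)\;\E\big[\,|\det\nabla S(\theta)|\;\big|\;S(\theta)=0\big],
\]
where $p_{S(\theta)}$ is the density of $S(\theta)$. The saddlepoint approximation replaces the first factor by the ET term and a Gaussian normalization. It replaces the second factor by the determinant of a tilted mean Jacobian, and this step requires regularity.

We do not approximate the determinant. It is a polynomial of degree $m$ in the observations' Jacobians, so it is bounded by a sum of determinants of small subsamples. Each of these is the Jacobian of a change of variables, so its integral over $\theta$ only counts the solutions of a subsample equation. The remaining observations are independent of the subsample, and pointwise inequalities apply to them.

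\subsection{Stability of the solutions}

\begin{theorem}[Stability]\label{T1}
Under Assumptions \ref{A1} and \ref{A2}, with probability at least $1-\delta$, every nondegenerate solution to \eqref{Eq} lies in
\[
\Theta_T:=\Big\{\theta\in\Theta:\ |g(\theta)|<C_0\,\sigma\sqrt{\Lambda/T}\Big\}.
\]
\end{theorem}

No derivative of $\psi$ or $g$ enters the bound, and $\Theta$ may be unbounded. Identification matters only through the shape of the deterministic set $\Theta_T$. For example, if $|g(\theta)|\geq a|\theta-\theta_0|^k$, then $|\hat\theta-\theta_0|\leq(C_0\sigma/a)^{1/k}(\Lambda/T)^{1/(2k)}$. The theorem does not assert that a solution exists.

The solutions to \eqref{MM} do not change when $\psi$ is divided by a smooth positive scale $s(\theta)$. If the assumptions hold for $\psi/s$ with $\sigma=1$, then $|g(\hat\theta)|<C_0\,s(\hat\theta)\sqrt{\Lambda/T}$. Two sources of instability then remain: $g$ may be flat, and the solution may fall where the variance is large. The variance penalty of Holcblat and Sowell (2019) is aimed at the second one.

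\subsection{Statistics evaluated at a solution}
Standard errors, fitted risks and second-step estimators are sample averages evaluated at $\hat\theta$. The next theorem shows that they behave almost as if $\hat\theta$ came from an independent sample.

\begin{theorem}[No overfitting]\label{T2}
Let Assumptions \ref{A1} and \ref{A2} hold. Let $h(x,\theta)$ be a jointly measurable real function, which is continuous in $\theta$ in the unperturbed case. Put $\bar h(\theta):=\E h(X_1,\theta)$, and suppose that $|h(x,\theta)-\bar h(\theta)|\leq b$ and $\operatorname{Var}h(X_1,\theta)\leq v^2$ for all $x$ and all $\theta\in\Theta_T$. Then, with probability at least $1-2\delta$, every nondegenerate solution $\hat\theta$ to \eqref{Eq} satisfies
\[
\Big|\frac1T\sum_{t=1}^Th(X_t,\hat\theta)-\bar h(\hat\theta)\Big|
\leq C\Big(v\sqrt{\frac\Lambda T}+\frac{b\,\Lambda\log^2T}{T}\Big).
\]
\end{theorem}

There is no condition on the size of the class $\{h(\cdot,\theta):\theta\in\Theta\}$. It may have infinite Vapnik--Chervonenkis dimension. In the perturbed case, $h$ may be nowhere continuous.

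\subsection{The ET term as a finite-sample bound}

\begin{theorem}[Saddlepoint bound]\label{T3}
Let Assumption \ref{A1} hold with $T>m$. Suppose that $|\psi|\leq B$, and that $\psi(X_1,\theta)$ has a density bounded by $M$ for every $\theta$. Then, for every open $U\subset\Theta$ and every $\kappa\geq0$, the probability that \eqref{MM} has a nondegenerate solution in $U$ is at most
\[
NM\omega_m\,(2eBT)^m\,e^{2(m+1)\kappa B}\;\sup_{\theta\in U}\ \min_{|\tau|\leq\kappa}\Big(\E\,e^{\tau'\psi(X_1,\theta)}\Big)^{T}.
\]
\end{theorem}

When $\kappa$ exceeds the norms of the tilting parameters on $U$, the last factor is the largest value on $U$ of the population ET term. Theorem~\ref{T3} thus extends to every dimension the Chernoff bound for scalar monotone equations, with the same exponent.

\section{Asymptotic properties}

Proofs of asymptotic normality usually assume stochastic equicontinuity of the sample moments, or an integrable bound on $\nabla\psi$ that implies it. Theorem~\ref{T2} removes this condition. The next result also replaces boundedness by a moment condition.

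\begin{cor}[Asymptotic normality]\label{C1}
Fix $\psi$ and the distribution of the data. Suppose that, for all large $T$, Assumption \ref{A1} holds with the same $N$, and that $\sum_{t\leq\lfloor T/4\rfloor}\psi_t(\theta)$ has a density bounded by $MT^{-m/2}$ for every $\theta$. Suppose that $|\psi(x,\theta)-g(\theta)|\leq\beta(x)$ with $\E\beta(X_1)^p<\infty$ for some $p>2$. Suppose that $g(\theta_0)=0$, and that $g(\theta_n)\to0$ implies $\theta_n\to\theta_0$. If $\hat\theta_T$ is a nondegenerate solution to \eqref{MM} with probability tending to one, then
\[
\sqrt T\,g(\hat\theta_T)=-\frac1{\sqrt T}\sum_{t=1}^T\psi_t(\theta_0)+o_\P(1)\ \stackrel{D}{\longrightarrow}\ \mathcal N(0,V),
\]
where $V:=\E\psi_1(\theta_0)\psi_1(\theta_0)'$. If, moreover, $g$ has an invertible derivative $G$ at $\theta_0$, then $\sqrt T(\hat\theta_T-\theta_0)\stackrel{D}{\to}\mathcal N(0,G^{-1}VG^{-1\prime})$.
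\end{cor}

The first conclusion requires no derivative of $g$, so it also covers singular Jacobians.

\section{Examples}

\subsection{Counting solutions}\label{Count}
Assumption \ref{A1}(b) can often be checked without reference to the distribution of the data.

\emph{Monotone moment conditions.} Let $\Theta$ be convex, and suppose that $(\psi(x,\theta)-\psi(x,\tilde\theta))'(\theta-\tilde\theta)\geq0$ for all $\theta,\tilde\theta$. This covers the gradient of every convex loss. Then $S_A(\theta)=y$ if and only if $(S_A(\tilde\theta)-y)'(\tilde\theta-\theta)\geq0$ for all $\tilde\theta\in\Theta$. The set of solutions is therefore convex. A nondegenerate solution is isolated, and hence unique. Thus $N=1$.

\emph{Multi-step estimators.} Split $\theta$ and $\psi$ into blocks, and let $\Theta$ be a product of convex sets. Suppose that the $j$th block of $\psi$ depends only on the first $j$ blocks of $\theta$, and is monotone in the $j$th. Applying the previous argument block by block gives $N=1$. The dependence on the earlier steps may be arbitrarily irregular within the class of $C^1$ functions.

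\emph{Polynomial moment conditions.} If $\psi(x,\cdot)$ is polynomial of degree at most $d$, B\'ezout's theorem gives $N\leq d^m$.

\emph{Euler equations.} In the asset pricing example of Holcblat and Sowell (2019), $m=1$ and $\psi_t(\theta)=R_tc_t^{-\theta}$. Then $S_A(\theta)-y$ is a sum of at most $T+1$ exponentials, so $N\leq T$.

\subsection{Nonsmooth convex estimation}
Because Theorem~\ref{T1} does not depend on smoothness, it passes to nonsmooth limits.

\begin{cor}[Population subgradient]\label{C2}
Let $\ell(x,\theta)$ be measurable in $x$, and convex and $1$-Lipschitz in $\theta\in\R^m$, with $\ell(x,0)=0$. Put $F(\theta):=\E\ell(X_1,\theta)$, and let $K\subset\R^m$ be nonempty, compact and convex. Let $Y\sim\mathcal N(0,4TI_m)$ be independent of the data, and let $\hat\theta$ minimize $\sum_t\ell(X_t,\theta)-Y'\theta$ over $K$. Put $\Lambda=m+\log(1/\delta)$, and suppose that $T\geq8$ and $\Lambda\log^4T\leq T$. Then, with probability at least $1-\delta$, there is a vector $w$ with $|w|\leq C\sqrt{\Lambda/T}$ such that
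\[
F(\theta)\geq F(\hat\theta)+w'(\theta-\hat\theta)\qquad\text{for all }\theta\in K .
\]
\end{cor}

Thus the constrained population risk has a small subgradient at $\hat\theta$ itself, and not merely at a nearby point. The bound does not depend on $K$.

\subsection{An unstable MM estimator}
The density condition cannot be dropped.

\begin{prop}\label{P1}
For every $T$, there are a distribution and a smooth strictly convex loss on an open rectangle of $\R^2$ with the following properties. Its gradient $\psi$ satisfies Assumptions \ref{A1} and \ref{A2}(a) with $N=1$ and $\sigma=B=2$, and $g$ has a unique zero. With probability one, \eqref{MM} has a unique solution $\hat\theta$, which is nondegenerate and satisfies $|g(\hat\theta)|\geq1/2$.
\end{prop}

In this example, $\sup_\theta|S(\theta)/T-g(\theta)|\geq1/2$ almost surely. Yet Theorem~\ref{T1} shows that the perturbed equation with $\rho=1$ gives $|g(\hat\theta)|=O_\P(T^{-1/2})$. So no argument based on uniform convergence over $\Theta$ can prove Theorem~\ref{T1}.

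\section{Connection to the literature and further research directions}

The density or intensity of solutions to estimating equations was studied by Field (1982), Skovgaard (1990), Jensen and Wood (1998), and Almudevar, Field and Robinson (2000). These papers derive asymptotic approximations under regularity conditions. Our starting point is the same Kac--Rice representation (see Aza\"is and Wschebor, 2009). Robinson and Skovgaard (1998) bound the errors of empirical saddlepoint tail approximations for smooth functions of means.

The approach through uniform convergence is developed in Huber (1967), Pakes and Pollard (1989) and Andrews (1994). Finite-sample results for M-estimators and moment conditions include Spokoiny (2012), Mei, Bai and Montanari (2018), Ostrovskii and Bach (2021), and Rohatgi and Syrgkanis (2022). Their bounds depend on quantitative smoothness or curvature conditions. Entropy conditions can also be avoided by splitting the sample (Chernozhukov et al., 2018). Theorem~\ref{T2} requires no splitting.

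For convex losses with a nonsingular population Hessian, asymptotic normality without entropy conditions is due to Niemiro (1992) and Hjort and Pollard (1993). Corollary~\ref{C1} does not use convexity. Carmon, Livni and Yehudayoff (2024) bound the excess risk of convex empirical risk minimizers, which does not control the gradient. Foster et al.\ (2019) bound the population gradient without dependence on the dimension, but with a logarithmic dependence on a smoothness constant, which they remove in dimension one. Corollary~\ref{C2} needs no smoothness in any finite dimension, for Lipschitz losses. Tian and Royset (2025) show that the uniform law of large numbers for subdifferentials can fail for convex losses.

Several of our ideas have precedents. Koenker and Bassett (1978) express the exact density of regression quantiles as a sum over subsets of $m$ observations. Campi and Garatti (2008) use the fact that the solution of a convex program is determined by at most $m$ constraints. Our determinant expansion plays the same role for general equations. Counts of solutions also appear in bounds on Vapnik--Chervonenkis dimensions (Goldberg and Jerrum, 1995), where they concern individual level sets and imply uniform convergence. The linear perturbation is the objective perturbation of Chaudhuri, Monteleoni and Sarwate (2011), whose analysis requires smoothness. For a sequence of adaptively chosen sample means, the benefit of Gaussian noise is known from adaptive data analysis (Dwork et al., 2015; Russo and Zou, 2016). The encoding of the sample in Proposition~\ref{P1} is a familiar device in that literature. To our knowledge, it has not been shown before that the number of solutions of the summed equations controls their accuracy.

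Three questions remain. We have not treated dependent data. Over-identified estimators are covered only if their first-order conditions satisfy our assumptions. Finally, we do not know whether the dependence on $m$ in Corollary~\ref{C2} is necessary.

\section*{References}
{\small\setlength{\parindent}{0pt}\setlength{\parskip}{2pt}

Almudevar, A., Field, C. and Robinson, J. (2000). The density of multivariate M-estimates. \emph{Ann. Statist.} 28, 275--297.

Andrews, D. W. K. (1994). Empirical process methods in econometrics. In \emph{Handbook of Econometrics}, vol.~4, 2247--2294.

Aza\"is, J.-M. and Wschebor, M. (2009). \emph{Level Sets and Extrema of Random Processes and Fields}. Wiley.

Bobkov, S. G. and Chistyakov, G. P. (2014). Bounds on the maximum of the density for sums of independent random variables. \emph{J. Math. Sci.} 199, 100--106.

Campi, M. C. and Garatti, S. (2008). The exact feasibility of randomized solutions of uncertain convex programs. \emph{SIAM J. Optim.} 19, 1211--1230.

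Carmon, D., Livni, R. and Yehudayoff, A. (2024). The sample complexity of ERMs in stochastic convex optimization. \emph{AISTATS}.

Chaudhuri, K., Monteleoni, C. and Sarwate, A. D. (2011). Differentially private empirical risk minimization. \emph{J. Mach. Learn. Res.} 12, 1069--1109.

Chernozhukov, V., Chetverikov, D., Demirer, M., Duflo, E., Hansen, C., Newey, W. and Robins, J. (2018). Double/debiased machine learning for treatment and structural parameters. \emph{Econom. J.} 21, C1--C68.

Daniels, H. E. (1983). Saddlepoint approximations for estimating equations. \emph{Biometrika} 70, 89--96.

Dwork, C., Feldman, V., Hardt, M., Pitassi, T., Reingold, O. and Roth, A. (2015). Preserving statistical validity in adaptive data analysis. \emph{STOC}.

Evans, L. C. and Gariepy, R. F. (1992). \emph{Measure Theory and Fine Properties of Functions}. CRC Press.

Field, C. (1982). Small sample asymptotic expansions for multivariate M-estimates. \emph{Ann. Statist.} 10, 672--689.

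Foster, D. J., Sekhari, A., Shamir, O., Srebro, N., Sridharan, K. and Woodworth, B. (2019). The complexity of making the gradient small in stochastic convex optimization. \emph{COLT}.

Goldberg, P. W. and Jerrum, M. R. (1995). Bounding the Vapnik--Chervonenkis dimension of concept classes parameterized by real numbers. \emph{Mach. Learn.} 18, 131--148.

Hjort, N. L. and Pollard, D. (1993). Asymptotics for minimisers of convex processes. arXiv:1107.3806.

Holcblat, B. and Sowell, F. (2019). The empirical saddlepoint estimator. arXiv:1905.06977.

Huber, P. J. (1967). The behavior of maximum likelihood estimates under nonstandard conditions. \emph{Proc. Fifth Berkeley Symp.} 1, 221--233.

Jensen, J. L. and Wood, A. T. A. (1998). Large deviation and other results for minimum contrast estimators. \emph{Ann. Inst. Statist. Math.} 50, 673--695.

Koenker, R. and Bassett, G. (1978). Regression quantiles. \emph{Econometrica} 46, 33--50.

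Mei, S., Bai, Y. and Montanari, A. (2018). The landscape of empirical risk for nonconvex losses. \emph{Ann. Statist.} 46, 2747--2774.

Niemiro, W. (1992). Asymptotics for M-estimators defined by convex minimization. \emph{Ann. Statist.} 20, 1514--1533.

Ostrovskii, D. M. and Bach, F. (2021). Finite-sample analysis of M-estimators using self-concordance. \emph{Electron. J. Stat.} 15, 326--391.

Pakes, A. and Pollard, D. (1989). Simulation and the asymptotics of optimization estimators. \emph{Econometrica} 57, 1027--1057.

Robinson, J. and Skovgaard, I. M. (1998). Bounds for probabilities of small relative errors for empirical saddlepoint and bootstrap tail approximations. \emph{Ann. Statist.} 26, 2369--2394.

Rohatgi, D. and Syrgkanis, V. (2022). Robust generalized method of moments: a finite sample viewpoint. arXiv:2110.03070.

Ronchetti, E. and Welsh, A. H. (1994). Empirical saddlepoint approximations for multivariate M-estimators. \emph{J. R. Stat. Soc. B} 56, 313--326.

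Russo, D. and Zou, J. (2016). Controlling bias in adaptive data analysis using information theory. \emph{AISTATS}.

Skovgaard, I. M. (1990). On the density of minimum contrast estimators. \emph{Ann. Statist.} 18, 779--789.

Spokoiny, V. (2012). Parametric estimation. Finite sample theory. \emph{Ann. Statist.} 40, 2877--2909.

Tian, L. and Royset, J. O. (2025). Failure of uniform laws of large numbers for subdifferentials and beyond. Preprint.
\par}

\appendix

\section{Definitions and assumptions}\label{ApA}

\begin{defn}
A \emph{nondegenerate solution} to $S_A(\theta)=y$ is a point $\theta\in\Theta$ such that $S_A(\theta)=y$ and $\det\nabla S_A(\theta)\neq0$.
\end{defn}

\begin{assp}\label{A1}
\emph{(a)} The data $(X_t)_{t=1}^T$ are i.i.d.\ on a complete probability space, and $\Theta\subset\R^m$ is open. The function $\psi(x,\theta)$ is measurable in $x$ and continuously differentiable in $\theta$, and $g(\theta)=\E\psi(X_1,\theta)$ exists.
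\emph{(b)} There is $N\geq1$ such that, for every $n\leq T$ and Lebesgue-almost every $y\in\R^m$, the expected number of nondegenerate solutions to $\sum_{t=1}^n\psi_t(\theta)=y$ is at most $N$.
\end{assp}

\begin{assp}\label{A2}
\emph{(a)} There are $\sigma,B>0$ such that $|\psi(x,\theta)-g(\theta)|\leq B$ and $\operatorname{Var}(u'\psi(X_1,\theta))\leq\sigma^2$ for all $x$, all $\theta$ and all unit vectors $u$.
\emph{(b)} For some $\rho\in(0,1]$, one of the following holds.
\begin{itemize}
\item[(U)] $Y=0$ and, for every $\theta$, the sum $\sum_{t\leq\lfloor T/4\rfloor}\psi_t(\theta)$ has a density bounded by $(\rho\sigma\sqrt T)^{-m}$.
\item[(P)] $Y\sim\mathcal N(0,\rho^2\sigma^2TI_m)$ is independent of the data.
\end{itemize}
\emph{(c)} $T\geq8m$ and $B^2\Lambda\log^4T\leq\sigma^2T$.
\end{assp}

Under Assumption \ref{A2}(a), $g$ is continuous. Indeed, for a fixed $x$, we have $g(\theta)=\psi(x,\theta)+\E[\psi(X_1,\theta)-\psi(x,\theta)]$, and the integrand is bounded by $2B$. The same argument shows that $\bar h$ is continuous on $\Theta_T$ when $h$ is continuous in $\theta$.

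\section{Proofs}\label{ApB}

\subsection{Proof of Theorems \ref{T1} and \ref{T2}}
Both theorems follow from Proposition~\ref{P2} below.

\begin{proof}[Core of the proof of Theorem \ref{T1}]
Let $C_1,C_2\geq1$ be the constants of Proposition~\ref{P2}, and let $L\geq1$ be an absolute constant to be chosen. For $j\geq0$, put
\[
R_j:=2^j\cdot8C_1L\sigma\sqrt{T\Lambda},\qquad z_j:=2^jL\Lambda,\qquad U_j:=\{\theta:R_j<T|g(\theta)|<4R_j\}.
\]
The open sets $U_j$ cover $\{T|g|>R_0\}$. By Gaussian concentration, with probability at least $1-\delta/2$,
\[
|Y|\leq\sigma\sqrt T\big(\sqrt m+\sqrt{2\log(2/\delta)}\big)\leq3\sigma\sqrt{T\Lambda}\leq R_0/2 .
\]

On $U_j$, define $h(x,\theta):=-(\psi(x,\theta)-g(\theta))'g(\theta)/|g(\theta)|$. This function is centered and continuous in $\theta$, with $v=\sigma$ and $b=B$. If $\theta\in U_j$ solves \eqref{Eq} and $|Y|\leq R_0/2$, then
\[
\sum_th(X_t,\theta)\geq T|g(\theta)|-|Y|>R_j/2 .
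\]
We have $z_j+m\leq2^{j+1}L\Lambda$, and $B\Lambda\log^2T\leq\sigma\sqrt{T\Lambda}$ by Assumption \ref{A2}(c). Hence the threshold of Proposition~\ref{P2} satisfies
\[
\Delta(z_j)\leq4C_1\,2^jL\,\sigma\sqrt{T\Lambda}=R_j/2 .
\]
By that proposition, the probability that $|Y|\leq R_0/2$ and that some $U_j$ contains a nondegenerate solution is at most
\[
\sum_{j\geq0}N(C_2/\rho)^m\Big(1+32C_1L\,2^j\sqrt{\Lambda/m}\Big)^me^{-2^jL\Lambda}.
\]
Now $N(e/\rho)^m=\delta e^{\Lambda}$, $1\leq m\leq\Lambda$ and $(\Lambda/m)^m\leq e^\Lambda$. The sum is therefore at most
\[
\delta\sum_{j\geq0}\exp\big\{-\Lambda(2^jL-j-\log L-C)\big\},
\]
which is at most $\delta/2$ if $L$ is large enough. The theorem follows with $C_0:=9C_1L$.
\end{proof}

\begin{proof}[Core of the proof of Theorem \ref{T2}]
Apply Proposition~\ref{P2} to $h-\bar h$ and to $\bar h-h$, with $U=\Theta_T$, $R=C_0\sigma\sqrt{T\Lambda}$ and $z=L\Lambda$. As above,
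\[
N(C_2/\rho)^m\big(1+C_0\sqrt{\Lambda/m}\big)^m\leq\delta e^{C\Lambda}.
\]
For a large absolute constant $L$, each of the two expected counts is thus at most $\delta/2$. By Theorem~\ref{T1}, all nondegenerate solutions lie in $\Theta_T$ with probability at least $1-\delta$. Dividing $\Delta(L\Lambda)$ by $T$ gives the result.
\end{proof}

\begin{prop}[Expected number of overfitting solutions]\label{P2}
Let Assumptions \ref{A1} and \ref{A2} hold. Let $U\subset\Theta$ be an open set on which $T|g|\leq R$. Let $h$ be jointly measurable, and continuous in $\theta\in U$ in case \emph{(U)}. Suppose that, for $\theta\in U$,
\[
\E h(X_1,\theta)=0,\qquad \E h(X_1,\theta)^2\leq v^2,\qquad |h(\cdot,\theta)|\leq b .
\]
For $z\geq0$, put
\[
\Delta(z):=C_1\big(v\sqrt{T(z+m)}+b(z+m)\log^2T\big).
\]
Then the expected number of nondegenerate solutions $\theta\in U$ to \eqref{Eq} such that $\sum_th(X_t,\theta)>\Delta(z)$ is at most
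\[
N\Big(\frac{C_2}{\rho}\Big)^m\Big(1+\frac{R}{\sigma\sqrt{mT}}\Big)^me^{-z}.
\]
\end{prop}

\begin{proof}
Put $H_A(\theta):=\sum_{t\in A}h(X_t,\theta)$ and $A_0:=\{1,\dots,T\}$. We omit the argument $\theta$ where there is no ambiguity. In case (P), we may write $Y=\sum_{t}\xi_t$ with $\xi_t$ i.i.d.\ $\mathcal N(0,\rho^2\sigma^2I_m)$ and independent of the data. In case (U), put $\xi_t:=0$.

\smallskip
\emph{Step 1: A tree of subsamples.}
Let $A$ be a set of at least $8m$ indices. Split it into $8m$ blocks, each of size at most $\lceil|A|/(8m)\rceil\leq|A|/(4m)$. Apply Lemma~\ref{L1} to the Jacobians of the block sums. This gives a nonrandom list $\mathcal J(A)$ of at most $(16e)^m\leq e^{4m}$ nonempty subsets of $A$, each of size at most $|A|/4$, such that
\begin{equation}\label{Exp}
|\det\nabla S_A|\leq\sum_{J\in\mathcal J(A)}|\det\nabla S_J| .
\end{equation}

A \emph{chain of length $k$} is a sequence $A_0\supset A_1\supset\dots\supset A_k$ such that $|A_{i-1}|\geq8m$ and $A_i\in\mathcal J(A_{i-1})$ for $1\leq i\leq k$. Counted with multiplicity, there are at most $e^{4mk}$ chains of length $k$. Along any chain, $|A_i|\leq4^{-i}T$. In particular $8\leq4^{1-k}T$, so that $k\leq\log T$.

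\smallskip
\emph{Step 2: A pointwise inequality.}
For $k\geq1$, put
\[
z_k:=z+5mk,\qquad r_k:=3\big(2v\sqrt{2z_k4^{1-k}T}+4bz_k\big).
\]
If $C_1$ is large enough, then $\Delta(z)\geq8mb+\sum_{k\leq\log T}r_k$. Put $\Delta_k:=\Delta(z)-r_1-\dots-r_k$, and consider the last set $A$ of a chain of length $k\geq0$.

If $|A|<8m$, then $H_A\leq8mb\leq\Delta_k$, so that $\one\{H_A>\Delta_k\}=0$. If $|A|\geq8m$, then \eqref{Exp} and the identity $H_A=H_{A\setminus J}+H_J$ give
\begin{multline*}
\one\{H_A>\Delta_k\}\,|\det\nabla S_A|\\
\leq\sum_{J\in\mathcal J(A)}\big(\one\{H_{A\setminus J}>r_{k+1}\}+\one\{H_J>\Delta_{k+1}\}\big)|\det\nabla S_J| .
\end{multline*}
Iterating from $A_0$, we obtain for all $\theta\in U$ and all samples
\begin{equation}\label{Tree}
\one\{H_{A_0}>\Delta(z)\}\,|\det\nabla S|\leq\sum_{k\geq1}\ \sum_{\text{chains of length }k}\one\{H_{A_{k-1}\setminus A_k}>r_k\}\,|\det\nabla S_{A_k}| .
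\end{equation}
In each term on the right, the indicator and the determinant depend on disjoint sets of observations.

\smallskip
\emph{Step 3: A bound at a fixed $\theta$.}
Fix a chain of length $k$, a point $\theta\in U$ and $\varepsilon>0$. Write $A:=A_k$, and condition on $(X_t)_{t\in A}$. We bound the conditional probability
\[
p_\varepsilon:=\P\big(|S-Y|\leq\varepsilon,\ H_{A_{k-1}\setminus A_k}>r_k\ \big|\ (X_t)_{t\in A}\big).
\]

Since $|A_0\setminus A_1|\geq3T/4$, we can split $A_0\setminus A_1$ into three sets $G_1,G_2,G_3$, each of size at least $\lfloor T/4\rfloor$. For $i\leq3$, \emph{group $i$} consists of the variables $(X_t,\xi_t)_{t\in G_i}$. \emph{Group 4} consists of $(X_t)_{t\in A_1\setminus A}$ and $(\xi_t)_{t\in A_1}$. The four groups are independent. Define
\[
V_i:=\sum_{t\in G_i}(\psi_t-g-\xi_t)\quad(i\leq3),\qquad V_4:=\sum_{t\in A_1\setminus A}(\psi_t-g)-\sum_{t\in A_1}\xi_t .
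\]
Then
\[
S-Y=S_A+(T-|A|)g+V_1+V_2+V_3+V_4 .
\]
We use three facts.

First, each of $V_1,V_2,V_3$ has a density bounded by $D:=(\rho\sigma\sqrt T)^{-m}$. In case (U), this follows from the assumption, because adding an independent vector does not increase a density bound. In case (P), it follows from the Gaussian summands, because $2\pi\lfloor T/4\rfloor\geq T$.

Second, if $|S-Y|\leq\varepsilon$, then at least one of the four events
\[
F_i:=\big\{|V_i|\geq(|S_A|-R-\varepsilon)/4\big\}
\]
occurs. With $\lambda:=\sqrt{m/T}/(2\sigma)$, Lemma~\ref{L3}(ii) gives $\P(F_i)^{1/2}\leq e^{2m}w(S_A)$, where
\[
w(y):=\exp\{-\lambda(|y|-R-\varepsilon)_+/8\}.
\]

Third, the event $\{H_{A_{k-1}\setminus A_k}>r_k\}$ is covered by at most three events $E_j$, where $E_j$ is determined by group $j$ and $\P(E_j)\leq e^{-2z_k}$. For $k=1$, take $E_j:=\{H_{G_j}>r_1/3\}$ with $j\leq3$. For $k\geq2$, take the event itself as $E_4$. The probability bounds follow from Lemma~\ref{L3}(i), since at most $4^{1-k}T$ observations are involved.

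For each pair $(i,j)$, choose $l\in\{1,2,3\}\setminus\{i,j\}$. Integrating first over group $l$, and then using the Cauchy--Schwarz inequality, we get
\[
\P(|S-Y|\leq\varepsilon,\ F_i,\ E_j)\leq D\omega_m\varepsilon^m\,\P(F_i)^{1/2}\,\P(E_j)^{1/2}.
\]
There are at most twelve pairs. Hence
\begin{equation}\label{peps}
p_\varepsilon\leq12\,e^{2m}D\,\omega_m\varepsilon^m\,e^{-z_k}\,w(S_A(\theta)).
\end{equation}

\smallskip
\emph{Step 4: Integration over $\theta$.}
Multiply \eqref{Tree} by $\one\{|S-Y|\leq\varepsilon\}$, integrate over $U$, and take expectations. By Tonelli's theorem, \eqref{peps} and Lemma~\ref{L2}(i),
\begin{multline*}
\frac1{\omega_m\varepsilon^m}\,\E\int_U\one\{H_{A_0}>\Delta(z),\ |S-Y|\leq\varepsilon\}\,|\det\nabla S|\,\d\theta\\
\leq12\,e^{2m}DN\Big(\int w\Big)\sum_{k\geq1}e^{4mk-z_k}\leq12\,e^{2m}DN\,e^{-z}\int w .
\end{multline*}

It remains to bound $\int w$. Put $\eta:=(1+\lambda(R+\varepsilon)/m)^{-1}\in(0,1]$. Then
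\[
\lambda(|y|-R-\varepsilon)_+\geq\eta\lambda(|y|-R-\varepsilon)\geq\eta\lambda|y|-m .
\]
Moreover, $\int e^{-a|y|}\d y=m!\,\omega_ma^{-m}$ and $m!\,\omega_m\leq(2\pi em)^{m/2}$. Therefore
\[
\int w\leq e^{m/8}(2\pi em)^{m/2}\Big(\frac8{\eta\lambda}\Big)^m\leq(C\sigma\sqrt T)^m\Big(1+\frac{R+\varepsilon}{\sigma\sqrt{mT}}\Big)^m .
\]
Let $\varepsilon\to0$ and apply Lemma~\ref{L2}(ii) to $O:=\{\theta\in U:H_{A_0}(\theta)>\Delta(z)\}$. This set is open in case (U).
\end{proof}

\begin{lem}[Expansion of a determinant]\label{L1}
Let $K\geq m$. There is a list $\mathcal J$ of at most $(2eK/m)^m$ nonempty subsets of $\{1,\dots,K\}$, with repetitions allowed and each of size at most $m$, such that all $m\times m$ matrices $M_1,\dots,M_K$ satisfy
\[
\Big|\det\sum_{k=1}^KM_k\Big|\leq\sum_{J\in\mathcal J}\Big|\det\sum_{k\in J}M_k\Big| .
\]
\end{lem}

\begin{proof}
Put $f(J):=\det\sum_{k\in J}M_k$. The polynomial $a\mapsto\det\sum_ka_kM_k$ has degree at most $m$. On $\{0,1\}^K$ it agrees with a multilinear polynomial of degree at most $m$. Hence $f(J)=\sum_{I\subset J,\,|I|\leq m}c_I$ for some coefficients $c_I$. M\"obius inversion gives $c_I=\sum_{J\subset I}(-1)^{|I\setminus J|}f(J)$, so that
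\[
|f(\{1,\dots,K\})|\leq\sum_{|I|\leq m}\ \sum_{J\subset I}|f(J)| .
\]
There are at most $2^m\sum_{i\leq m}\binom Ki\leq(2eK/m)^m$ pairs $(I,J)$, and $f(\emptyset)=0$.
\end{proof}

\begin{lem}[Counting solutions]\label{L2}
Let Assumption \ref{A1} hold.
\begin{enumerate}
\item[(i)] For every nonempty $A\subset\{1,\dots,T\}$ and every measurable $w\geq0$,
\[
\E\int_\Theta w(S_A(\theta))\,|\det\nabla S_A(\theta)|\,\d\theta\leq N\int_{\R^m}w(y)\,\d y .
\]
\item[(ii)] Let $O\subset\Theta$ be a set that depends on the data, with jointly measurable indicator. Suppose that $Y=0$ and $O$ is open, or that $Y$ is as in case \emph{(P)}. Then the expected number of nondegenerate solutions to \eqref{Eq} in $O$ is at most
\[
\liminf_{\varepsilon\downarrow0}\ \frac1{\omega_m\varepsilon^m}\,\E\int_O\one\{|S(\theta)-Y|\leq\varepsilon\}\,|\det\nabla S(\theta)|\,\d\theta .
\]
\end{enumerate}
\end{lem}

\begin{proof}
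We use the area formula (Evans and Gariepy, 1992, Section 3.3). For a $C^1$ map $f:\Theta\to\R^m$, a measurable $O\subset\Theta$ and a measurable $w\geq0$, it states that
\[
\int_Ow(f(\theta))\,|\det\nabla f(\theta)|\,\d\theta=\int_{\R^m}w(y)\,n_O(y)\,\d y ,
\]
where $n_O(y)$ is the number of $\theta\in O$ with $f(\theta)=y$ and $\det\nabla f(\theta)\neq0$.

\emph{(i)} Apply the formula to $f=S_A$, take expectations, and use Assumption \ref{A1}(b).

\emph{(ii)} Suppose that $Y=0$ and $O$ is open. By the inverse function theorem, any $n$ nondegenerate zeros in $O$ have disjoint neighborhoods in $O$ whose images contain a common ball around $0$. For small $\varepsilon$, the area formula then shows that the integral is at least $n\,\omega_m\varepsilon^m$. The claim follows from Fatou's lemma.

In case (P), let $\varphi$ be the density of $Y$. By the area formula, the expected number of nondegenerate solutions in $O$ given the data is $\int_O\varphi(S)\,|\det\nabla S|\,\d\theta$. Since $\varphi$ is continuous, $\varphi(y)=\lim_{\varepsilon\downarrow0}\P(|y-Y|\leq\varepsilon)/(\omega_m\varepsilon^m)$. The claim again follows from Fatou's lemma.
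\end{proof}

\begin{lem}[Pointwise tail bounds]\label{L3}
In the setting of Proposition~\ref{P2}, fix $\theta\in U$.
\begin{enumerate}
\item[(i)] If $|G|\leq n$ and $a>0$, then $\P(H_G>2v\sqrt{na}+2ba)\leq e^{-a}$.
\item[(ii)] For $i\leq4$ and $s\in\R$, $\P(|V_i|\geq s)\leq e^{4m-\lambda s_+}$, where $\lambda=\sqrt{m/T}/(2\sigma)$.
\end{enumerate}
\end{lem}

\begin{proof}
\emph{(i)} We may assume that $v,b>0$. Since $e^y\leq1+y+y^2$ for $y\leq1$, we have $\E e^{\mu H_G}\leq e^{\mu^2nv^2}$ for $0\leq\mu\leq1/b$. Apply Markov's inequality with $\mu=\min\{\sqrt{a/(nv^2)},1/b\}$.

\emph{(ii)} In the same way, $\E e^{u'V_i}\leq e^{2\sigma^2T|u|^2}$ for $|u|\leq1/B$. Assumption \ref{A2}(c) gives $2\lambda\leq1/B$. The unit sphere has a $\frac12$-net with at most $5^m$ points, and $|V_i|\leq2\max_uu'V_i$ over this net. Hence $\E e^{\lambda|V_i|}\leq5^me^{2m}\leq e^{4m}$, and Markov's inequality concludes.
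\end{proof}

\subsection{Proof of Theorem \ref{T3}}
Let $Q$ denote the supremum in the statement. By Lemma~\ref{L1} with $K=T$,
\[
|\det\nabla S|\leq\sum_{J\in\mathcal J}|\det\nabla S_J|,
\]
where the list has at most $(2eT/m)^m$ sets, each of size at most $m$. Fix such a set $J$, an index $t_0\notin J$ and a point $\theta\in U$. Let $\tau$ attain the minimum at $\theta$, and let $G$ be the complement of $J\cup\{t_0\}$.

If $|S|\leq\varepsilon$, then $\tau'S_G\geq-\kappa(\varepsilon+(m+1)B)$. Integrating first over $X_{t_0}$, and then applying Markov's inequality to $e^{\tau'S_G}$, we obtain
\begin{align*}
\P\big(|S|\leq\varepsilon\mid(X_t)_{t\in J}\big)
&\leq M\omega_m\varepsilon^m\,e^{\kappa(\varepsilon+(m+1)B)}\big(\E e^{\tau'\psi_1}\big)^{T-|J|-1}\\
&\leq M\omega_m\varepsilon^m\,e^{\kappa\varepsilon+2(m+1)\kappa B}\,Q .
\end{align*}
The second inequality uses $\E e^{\tau'\psi_1}\geq e^{-\kappa B}$. Since $|S_J|\leq mB$, Lemma~\ref{L2}(i) gives
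\[
\E\int_\Theta|\det\nabla S_J|\,\d\theta\leq N\omega_m(mB)^m .
\]
Sum over $J$ and apply Lemma~\ref{L2}(ii) with $O=U$. \qed

\subsection{Proof of Corollary \ref{C1}}
Choose $q\in(2,p)$ and put $B_T:=T^{1/q}$. The event $\{\max_t\beta(X_t)\leq B_T\}$ has probability tending to one. Given this event, the data are i.i.d.\ with the law $\P_T$ of $X_1$ conditioned on $\beta(X_1)\leq B_T$. Let $g_T$ be the mean of $\psi$ under $\P_T$. For large $T$,
\[
\sup_\theta|g_T-g|\leq2\,\E\big[\beta\one\{\beta>B_T\}\big]=O(B_T^{1-p})=o(T^{-1/2}).
\]

For large $T$, conditioning multiplies the bound $N$, the density bound and all second moments by at most two. Hence, for each fixed $\delta$ and all large $T$, Assumptions \ref{A1} and \ref{A2} hold under $\P_T$ in case (U). We may take $B=2B_T$, with $\sigma$, $\rho$ and $\Lambda$ not depending on $T$. By the identification condition, the corresponding sets $\Theta_T$ shrink to $\theta_0$. Theorem~\ref{T1} then gives $\hat\theta_T\to\theta_0$ in probability.

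Apply Theorem~\ref{T2} to each coordinate of $\psi(x,\theta)-\psi(x,\theta_0)$, with $b=4B_T$. The function $g$ is continuous by dominated convergence, as in Appendix~\ref{ApA}. By dominated convergence again,
\[
\E|\psi_1(\theta)-g(\theta)-\psi_1(\theta_0)|^2\to0\qquad\text{as }\theta\to\theta_0 .
\]
We may therefore take $v=v_T\to0$. Since $B_T\log^2T=o(\sqrt T)$ and $\delta$ is arbitrary,
\[
\frac{S(\hat\theta_T)-S(\theta_0)}{T}-g_T(\hat\theta_T)+g_T(\theta_0)=o_\P(T^{-1/2}).
\]
Now use $S(\hat\theta_T)=0$ and the bound on $g_T-g$. This gives the expansion, and the central limit theorem gives the limit. The last statement follows from $g(\hat\theta_T)=G(\hat\theta_T-\theta_0)+o_\P(|\hat\theta_T-\theta_0|)$. \qed

\subsection{Proof of Corollary \ref{C2}}
The set of minimizers is the subdifferential at $Y$ of a finite convex function. Such a function is differentiable almost everywhere, so $\hat\theta$ is almost surely unique.

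Let $k_j$ be a smooth probability density supported in the ball of radius $1/j$. Define
\[
\ell_j(x,\cdot):=\ell(x,\cdot)*k_j,\qquad F_j:=F*k_j,\qquad p_j:=\big(j\operatorname{dist}(\cdot,K)^2\big)*k_j .
\]
These functions are smooth and convex, and $|\ell_j-\ell|\leq1/j$. Moreover, $p_j\leq1/j$ on $K$, and $p_j\geq j(\operatorname{dist}(\cdot,K)-1/j)_+^2$ everywhere.

The moment function $\nabla\ell_j+\nabla p_j$ on $\Theta=\R^m$ is monotone. It satisfies Assumptions \ref{A1} and \ref{A2} in case (P), with $N=\rho=1$ and $\sigma=B=2$. The function
\[
\theta\mapsto\sum_t\ell_j(X_t,\theta)+Tp_j(\theta)-Y'\theta
\]
is coercive. It has a minimizer $\theta_j$, which solves \eqref{Eq} and is almost surely nondegenerate. Put $w_j:=\nabla F_j(\theta_j)+\nabla p_j(\theta_j)$. By Theorem~\ref{T1}, for each $j$, we have $|w_j|\leq2C_0\sqrt{\Lambda/T}$ with probability at least $1-\delta$. Hence, with probability at least $1-\delta$, this holds for infinitely many $j$.

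Compare the objective at $\theta_j$ with the objective at $\hat\theta$. The terms other than $Tp_j$ are Lipschitz, uniformly in $j$, so $\operatorname{dist}(\theta_j,K)\to0$. The same comparison shows that every limit point of $(\theta_j)$ minimizes the original objective over $K$. Thus $\theta_j\to\hat\theta$. By convexity and $p_j\geq0$, every $\theta\in K$ satisfies
\[
F_j(\theta)+1/j\geq F_j(\theta_j)+w_j'(\theta-\theta_j).
\]
Pass to the limit along a subsequence on which $w_j$ satisfies the bound and converges. \qed

\subsection{Proof of Proposition \ref{P1}}
Let $X_1$ be uniform on the $2T$ points $x_j:=(T+1)^{-j}$, $1\leq j\leq2T$. The sample mean $\bar X$ takes finitely many values. The digits of $T\bar X$ in base $T+1$ are the numbers of times that each $x_j$ is observed. We can therefore choose smooth, compactly supported functions $h(x_j,\cdot):\R\to[0,1]$ with the following property. Near each possible value of $\bar X$, the function $h(x_j,\cdot)$ equals $1$ if $x_j$ is then observed, and $0$ otherwise.

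On $\Theta:=(-2\varepsilon,2\varepsilon)\times(-1,2)$, define
\[
\ell(x,\theta):=\frac{\theta_1^2}{2\varepsilon}-\theta_1h(x,\theta_2)+\frac{(\theta_2-x)^2}{2}.
\]
With dots denoting derivatives in $\theta_2$, its gradient and Hessian are
\[
\psi=\begin{pmatrix}\theta_1/\varepsilon-h\\ \theta_2-x-\theta_1\dot h\end{pmatrix},\qquad
\nabla\psi=\begin{pmatrix}1/\varepsilon&-\dot h\\-\dot h&1-\theta_1\ddot h\end{pmatrix}.
\]
Choose $\varepsilon$ so small that $\nabla\psi$ is positive definite and $|\theta_1\dot h|\leq1/4$ on the closure of $\Theta$. Then $N=1$ and $|\psi-g|\leq2$. The population gradient $g$ points outward on each side of the rectangle. The population risk therefore has a unique interior minimizer, which is the unique zero of $g$.

At $\hat\theta:=(\varepsilon,\bar X)$, we have $h(X_t,\bar X)=1$ and $\dot h(X_t,\bar X)=0$ for all $t$. Thus $S(\hat\theta)=0$. By positive definiteness, this solution is unique and nondegenerate. At most $T$ of the $2T$ points are observed, so the first coordinate of $g(\hat\theta)$ is
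\[
1-\frac1{2T}\sum_jh(x_j,\bar X)\geq\frac12 . \qed
\]

\section{On the assumptions}

Assumption \ref{A1}(a) is qualitative. The derivative of $\psi$ must exist and be continuous, but it need not be bounded or integrable. Assumption \ref{A1}(b) bounds the total mass of the intensity of solutions, for subsamples and for shifted equations.

The terms $m$ and $\log N$ in Theorem~\ref{T1} cannot be removed. For the first, take $\psi(x,\theta)=\theta-x$ with $X_1$ uniform on $[-1,1]^m$. Then $|g(\hat\theta)|=|\bar X|$ is of order $\sqrt{m/T}$. For the second, let $m=1$ and let $X_1$ be uniform on $[-1,1]^N$. Let $\Theta$ be the union of the intervals $(3j-1,3j+1)$, $j\leq N$, and put $\psi(x,\theta)=\theta-3j-x_j$ on the $j$th interval. There are $N$ solutions, at which $g$ takes the values of $N$ independent sample means. For fixed $N\geq2$ and large $T$, the largest of their absolute values is of order $\sqrt{(\log N)/T}$.

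Case (U) of Assumption \ref{A2}(b) follows from a bound for one observation. Bobkov and Chistyakov (2014) show that a sum of $n$ independent vectors in $\R^m$, each with a density bounded by $M$, has a density bounded by $M(e/n)^{m/2}$. If $\psi(X_1,\theta)$ has a density bounded by $M$ for every $\theta$, we may thus take
\[
\rho=\min\big\{1,\ M^{-1/m}/(\sigma\sqrt{8e})\big\},
\]
which does not depend on $T$. The same bound gives the density condition of Corollary~\ref{C1}.

In case (P), the perturbation is $\rho$ times the scale of the sampling noise, and $\rho$ enters the bounds only through a logarithm. The choice $\rho=T^{-k}$ makes the perturbation negligible relative to that noise, and adds $km\log T$ to $\Lambda$. Proposition~\ref{P1} shows that the perturbation cannot be omitted altogether.

Finally, Assumption \ref{A2}(c) is the range in which the variance term of Bernstein's inequality dominates, up to logarithmic factors. We have not optimized these factors or the absolute constants.

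\end{document}
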